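# Complexity for Spinning Conformal Field Theory States in General Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fubini-Study complexity of conformal circuits that start from a primary of arbitrary spin in any dimension $d\ge3$. An explicit function of the largest and smallest distance between two timelike geodesics in anti-de Sitter space gives the complexity of every target, up to an additive constant fixed by the spin. For scalars this constant vanishes and we recover the known formula. With spin there is a second phase, in which straight circuits are beaten by circuits that reverse the spin along the way. We obtain the exact complexity of a large family of targets, find the spin correction for all targets when the primary is heavy, and prove that conjugate points occur along boosts.

***1. Introduction.–*** Circuit complexity measures the cost of turning one quantum state into another. Its conjectured relation to black hole interiors [1] has motivated geometric definitions of this cost [2] and their extension to field theory [3]. Writing down a metric on states is usually the easier step. The complexity is the length of the globally shortest circuit, and few interacting theories allow that circuit to be found.

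Chagnet, Chapman, de Boer and Zukowski [4] found it for global conformal circuits acting on a scalar primary in any dimension, and on a spinning primary in $d=2$. They also related the scalar line element to distances between infinitesimally close timelike geodesics in anti-de Sitter (AdS) space. In both cases the states form a symmetric space, where straight circuits are always optimal.

This argument fails for fermions, currents and the stress tensor in $d\ge3$. De Mello Koch, Kim and Van Zyl [5] computed the metric for spinning primaries in $d=3,4$ and left the existence of conjugate points open. Rabambi and Van Zyl [6] obtained superconformal Kähler potentials and deferred the study of geodesic lengths. Penalty factors have been treated in $d=1,2$ [7]. To our knowledge, the minimization over circuits has not been carried out for boosted spinning primaries in any $d\geq3$.

In this letter we address that minimization for all spins and all $d\ge3$. We determine the complexity of every target up to a bounded error, identify two regions in which it can be found exactly, and settle the question raised in [5].

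Some of the ideas have precedents. Abels and Margulis [8] showed that proper, coarsely geodesic, invariant distances on reductive groups stay within a bounded distance of some norm of the Cartan projection. We compute the norm for our metrics without using their theorem. Our lower bound rests on singular value inequalities of the kind underlying Kostant's convexity theorem [9]. Shortcuts built by conjugating cheap gates are familiar from the complexity of a qubit [10].

We derive the cost function in §2 and state the main results in §3. Conjugate points are discussed in §4, other reference states in §5 and the bulk picture in §6. We conclude in §7. The proofs are in the Supplemental Material (SM).

***2. Preliminaries.–*** We follow the conventions of [4], with $D^\dagger=D$, $K_\mu^\dagger=P_\mu$, $L_{\mu\nu}^\dagger=-L_{\mu\nu}$ and $[K_\mu,P_\nu]=2(\delta_{\mu\nu}D-L_{\mu\nu})$. The group $G=SO_0(d,2)$ is generated by $M_{-1,0}=iD$, $M_{\mu\nu}=L_{\mu\nu}$ and the boosts

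$$X(\beta)=\tfrac12(\beta\cdot P-\beta^*\cdot K)=u_\mu M_{-1,\mu}+v_\mu M_{0,\mu},\qquad \beta=u+iv.\tag{1}$$

We regard its elements $g$ as $(d+2)\times(d+2)$ matrices, acting on rays through unitaries $U(g)$. A circuit is a piecewise smooth path $g(\sigma)$ with $0\le\sigma\le1$ and $g(0)=1$. The Fubini-Study (FS) cost and the complexity are

$$\mathcal F^2=\langle\dot U^\dagger\dot U\rangle-|\langle U^\dagger\dot U\rangle|^2,\qquad \mathcal C=\min\int_0^1\mathcal F\,d\sigma,\tag{2}$$

with expectation values taken in the reference state $|\psi_R\rangle$.

Let $|\psi_R\rangle$ be any polarization of a primary other than the identity, with dimension $\Delta$ and $SO(d)$ highest weight $(\ell,\ell_2,\dots)$. Define

$$\Sigma_{\mu\nu}=\langle iL_{\mu\nu}\rangle,\qquad s=\|\Sigma\|,\qquad \epsilon=s/\Delta,\tag{3}$$

where $\|\cdot\|$ is the operator norm. We have $s\le\ell$, and the unitarity bounds give $\ell<\Delta$ [11]. For the highest weight polarization, $s=\Sigma_{12}=\ell$.

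Write $g^{-1}\dot g=X(\beta)+\frac12\omega_{\mu\nu}M_{\mu\nu}+\theta M_{-1,0}$. Then (SM A)

$$\mathcal F^2=\frac\Delta2|\beta|^2-u\cdot\Sigma v+V(\omega),\tag{4}$$

where $V(\omega)$ is the variance of $\frac i2\omega_{\mu\nu}L_{\mu\nu}$. The middle term is a spin-orbit coupling and the last is the cost of turning the spin. In $d=3,4$ and for highest weight states, (4) is the metric of [5] written in a moving frame.

Every target is $U(g)|\psi_R\rangle$ for some $g$ with Cartan decomposition [12]

$$g=k\,a(\rho_+,\rho_-)\,k',\qquad a(x,y)=e^{xM_{-1,1}+yM_{0,2}},\qquad\rho_+\ge\rho_-\ge0,\tag{5}$$

where $k,k'\in\mathcal K=SO(2)\times SO(d)$. The numbers $\rho_\pm$ depend only on the target state (SM A). In the notation of [4], $\rho_\pm=\tanh^{-1}\Omega^S_T\pm\tanh^{-1}\Omega^A_T$.

***3. Complexity for General Spin.–*** Choose axes with $\Sigma_{12}=s$. The *straight circuit* $a(\sigma\rho_+,\sigma\rho_-)$ then has squared length

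$$Q(\rho_+,\rho_-)=\frac\Delta2(\rho_+^2+\rho_-^2)-s\,\rho_+\rho_-.\tag{6}$$

In $d=2$ this is the squared complexity [4]. In higher dimensions its role is taken by

$$N^2=\begin{cases}Q(\rho_+,\rho_-), & \rho_-\ge\epsilon\rho_+,\\[4pt] \dfrac{\Delta^2-s^2}{2\Delta}\,\rho_+^2, & \rho_-\le\epsilon\rho_+.\end{cases}\tag{7}$$

*All targets.* Let $\Lambda$ be three times the diameter of the rotation orbit of $|\psi_R\rangle$ in the metric $V$. It is independent of $\Delta$ and at most $3\pi\ell\lfloor d/2\rfloor$. For every spin, polarization and target we prove (SM B, C)

$$\boxed{\;N^2\le\mathcal C^2\le N^2+\Lambda^2+2\Lambda\min\big(N,\sqrt{2s}\,\rho_+\big).\;}\tag{8}$$

In particular, $N\le\mathcal C\le N+\Lambda$. For a scalar $s=\Lambda=0$, and (8) becomes the complexity formula of [4].

The second line of (7) has a simple origin. At fixed $\rho_+$, the cost (6) is smallest at $\rho_-=\epsilon\rho_+$. To reach a smaller $\rho_-$, one boosts along this cheap direction, reverses the spin, and then removes the excess $\rho_-$ while $\rho_+$ keeps growing. The reversal needs a third spatial direction. Its cost is bounded, whereas the saving grows with distance.

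The effect can be large. For the stress tensor in $d=4$ and $\rho_-=0$, the growth rate $\mathcal C/\rho_+$ tends to $\sqrt{3/2}$ instead of the straight value $\sqrt2$. For conserved currents, $\Delta=\ell+d-2$, it stays below $\sqrt{d-2}$ at every spin, while the straight value grows like $\sqrt{\ell/2}$.

*Exact values.* Now take the highest weight polarization with $\ell>0$. Let $\mathcal C_*(\rho_+,\rho_-)$ be the smallest complexity among all targets with the given $\rho_\pm$. We prove (SM D)

$$\boxed{\;\mathcal C_*^2=\frac\Delta2(\rho_+^2+\rho_-^2)-\ell\rho_+\rho_-\quad\text{if}\quad\rho_-\ge\frac\ell\Delta\rho_+\quad\text{or}\quad\rho_+\le\frac{\Delta-\ell}{\sqrt{\Delta\ell}}.\;}\tag{9}$$

In both regions the straight circuit is globally optimal, so (9) is the exact complexity of $U(a(\rho_+,\rho_-))|\psi_R\rangle$. For all $\rho_\pm$, including those not covered by (9), we have (SM C)

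$$0\le\mathcal C_*-N\le\pi\sqrt{\frac{2\ell^3}{\Delta^2-\ell^2}}.\tag{10}$$

For heavy primaries, $N$ therefore gives $\mathcal C_*$ with an error of order $1/\Delta$, uniformly in the distance.

*Heavy primaries.* The dependence on $k$ and $k'$ can also be resolved. Fix any polarization and any $g$, and let $\Delta\to\infty$. Then (SM E)

$$\mathcal C^2=\frac\Delta2(\rho_+^2+\rho_-^2)+S+O(\Delta^{-1}),\qquad S=\inf_r\int_0^1\!\Big[V(r^{-1}\dot r)-\rho_+\rho_-\,(r\Sigma r^T)_{12}\Big]d\sigma.\tag{11}$$

Here $r(\sigma)$ is a rotation that carries the polarization from $U(k^{-1})|\psi_R\rangle$ to $U(k')|\psi_R\rangle$. For a highest weight state in $d=3$ with spin direction $\hat n$, the integrand is $\ell\,(\frac12|\dot{\hat n}|^2-\rho_+\rho_-\hat n_3)$. The spin correction is thus the action of a spherical pendulum.

***4. Conjugate Points.–*** We again take a highest weight state with $\ell>0$. In $d=3$, the sphere of spin directions is the fixed set of the isometries $e^{i\tau D}$. It is therefore totally geodesic, and its antipodes are conjugate. The more interesting question concerns circuits that escape to infinity.

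The straight circuit is a geodesic. By (8), it remains shortest under indefinite prolongation if and only if $\rho_-\ge\epsilon\rho_+$. Its local stability is tested by

$$\kappa^2=\rho_+\big[\epsilon\rho_+-(1+\epsilon)\rho_-\big].\tag{12}$$

We show in SM F that the straight circuit contains a conjugate point whenever $\kappa^2>4\pi^2$. Hence every straight circuit with $\rho_-/\rho_+<\ell/(\Delta+\ell)$ develops one when prolonged. For a radial boost, $\rho_-=0$, this happens no later than $\rho_+=2\pi\sqrt{\Delta/\ell}$.

We also show that $\mathcal C_*^2<Q$ whenever $\kappa^2>\pi^2$. The second range in (9) therefore cannot be enlarged by more than a factor $\pi/(1-\epsilon)$.

Conjugate points are often associated with the end of complexity growth [5,13]. Here the growth continues, since $N$ is linear in the distance. In terms of the target energy $E_T=\langle\psi_T|D|\psi_T\rangle$, every primary and every target satisfy (SM B)

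$$\mathcal C\ge\tfrac12\sqrt{\Delta-s}\;\cosh^{-1}(E_T/\Delta).\tag{13}$$

***5. Descendant State Generalization.–*** Much of this structure needs only a cost of the form $\mathcal F^2=q(\beta)+V(\omega,\theta)$, where $q$ is a positive definite quadratic form and $V$ a nonnegative one. The FS cost of any descendant of definite energy has this form, with

$$q(\beta)=\tfrac14\big\|\beta\cdot P|\psi_R\rangle\big\|^2+\tfrac14\big\|\beta^*\cdot K|\psi_R\rangle\big\|^2.$$

So do positive penalty factors, assigned in the moving frame, that do not mix boosts with $\mathcal K$.

Let $\nu(x,y)^2$ be the minimum of $q$ over the $\mathcal K$ orbit of $xe_1+iye_2$, and let $N_q$ be the convex envelope of $\nu$. Then (SM G)

$$N_q(\rho_+,\rho_-)\le\mathcal C\le N_q(\rho_+,\rho_-)+\Lambda,\tag{14}$$

where $\Lambda$ is three times the diameter of $\mathcal K$ under $V$. For a primary, $\nu^2=Q(|x|,|y|)$, and the convex envelope is (7). If rotations are declared free, then $\mathcal C=N_q$ exactly for every target.

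***6. Holography.–*** Following [4], we assign to $U(g)|\psi_R\rangle$ the image under $g$ of the geodesic $R(\cos\tau,\sin\tau,\vec0)$ at rest in AdS$_{d+1}$ of radius $R$. For a spinning particle this is the centroid worldline determined by its charges, cf. [14].

A point with spatial embedding coordinates $\vec X$ lies at perpendicular distance $R\sinh^{-1}(|\vec X|/R)$ from the geodesic at rest. By (5), the target geodesic has, after a shift of $\tau$,

$$|\vec X|^2=R^2\big(\sinh^2\!\rho_+\cos^2\tau+\sinh^2\!\rho_-\sin^2\tau\big).$$

Thus $X_{\max}=R\rho_+$ and $X_{\min}=R\rho_-$ are the largest and smallest distances between the two worldlines, and (7) reads

$$N^2=\frac{\Delta}{2R^2}\Big[X_{\max}^2+X_{\min}^2-2\epsilon X_{\max}X_{\min}-(\epsilon X_{\max}-X_{\min})_+^2\Big],\tag{15}$$

where $z_+=\max(z,0)$. The first two terms are the bulk line element of [4], continued to finite separation. The third is the spin-orbit coupling, which favors spin antiparallel to the orbital angular momentum (SM A). The last term appears for orbits with axis ratio below $s/\Delta$. For these orbits, the leading complexity depends only on $X_{\max}$.

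***7. Summary and Outlook.–*** We extended the complexity formula of [4] and its bulk interpretation to primaries of any spin in $d\ge3$. The extension holds for every target with bounded error, and it is exact in the regions (9). It shows that spin changes the shape of optimal circuits and produces conjugate points, although the complexity does not saturate.

We have not obtained a closed form for arbitrary targets at finite $\Delta$. Such a formula would include the geodesic distance on flag manifolds of $SO(d)$ as a special case. The exact boundary of the region where straight circuits are optimal also remains to be found. It would be interesting to see whether the transition in (15) appears in the volume or action of a backreacted spinning particle.

# Supplemental Material

## A. The Cost Function and the Invariants $\rho_\pm$

The vector $X(\beta)|\psi_R\rangle$ lies at level one, so it is orthogonal to $|\psi_R\rangle$ and to all its rotations. The variance in (2) therefore splits into $V(\omega)$ and

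$$\tfrac14\beta^*_\mu\beta_\nu\langle K_\mu P_\nu\rangle=\tfrac12\beta^\dagger(\Delta+i\Sigma)\beta=\tfrac\Delta2|\beta|^2-u\cdot\Sigma v.$$

This proves (4). The cost is invariant under $g\to hg$ for constant $h$. The $SO(2)$ factor of $\mathcal K$ acts on $\beta$ by a phase and costs nothing.

Let $Z=(k'\Sigma k'^T)_{12}$, so that $|Z|\le s$. We conjugate $D$ and $L_{12}$ by $a(\rho_+,\rho_-)$ and use that boosts have zero expectation value. In the state $U(ak')|\psi_R\rangle$ this gives

$$\begin{aligned}E_T&=\Delta\cosh\rho_+\cosh\rho_--Z\sinh\rho_+\sinh\rho_-,\\ \langle iL_{12}\rangle_T&=Z\cosh\rho_+\cosh\rho_--\Delta\sinh\rho_+\sinh\rho_-.\end{aligned}\tag{A1}$$

The second line shows that $Z>0$ means spin antiparallel to the orbit. The first line is unaffected by $k$. Since $|Z|<\Delta$, it gives $E_T>\Delta$ unless $\rho_+=0$.

The stabilizer of the reference ray is thus contained in $\mathcal K$, and a target determines $g\mathcal K$ and hence $\rho_\pm$. The rays form a homogeneous Riemannian manifold. It is complete, so shortest circuits exist.

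## B. The Lower Bound

Let $b_+\ge b_-\ge0$ be the singular values of the $d\times2$ matrix $(u\ v)$. Then $|\beta|^2=b_+^2+b_-^2$, and $u,v$ span a parallelogram of area $b_+b_-$. Hence $u\cdot\Sigma v\le s\,b_+b_-$ and

$$\mathcal F^2\ge Q(b_+,b_-).\tag{B1}$$

The symmetric part of the matrix $g^{-1}\dot g$ is $X(\beta)$, whose eigenvalues are $\pm b_+$, $\pm b_-$ and $0$. For any fixed vector $z$, the Euclidean norm therefore obeys $\partial_\sigma\log|g^Tz|\le b_+$. On bivectors the same argument gives the rate $b_++b_-$. By (5), the largest singular value of $g(1)$ is $e^{\rho_+}$ on vectors and $e^{\rho_++\rho_-}$ on bivectors. Every circuit thus satisfies

$$\rho_+\le\int b_+\,d\sigma,\qquad\rho_++\rho_-\le\int(b_++b_-)\,d\sigma.\tag{B2}$$

Put $\bar\rho=\max(\rho_-,\epsilon\rho_+)$, so that $N^2=Q(\rho_+,\bar\rho)$. The gradient of $Q$ at this point has components

$$p_+=\Delta\rho_+-s\bar\rho,\qquad p_-=\Delta\bar\rho-s\rho_+.$$

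They satisfy $p_+\ge p_-\ge0$, and $p_-=0$ whenever $\bar\rho\ne\rho_-$. The Cauchy-Schwarz inequality for the positive form $Q$, together with (B1), gives $2N\mathcal F\ge p_+b_++p_-b_-$. Using (B2),

$$2N\!\int\!\mathcal F\,d\sigma\ge\int\!\big[(p_+-p_-)b_++p_-(b_++b_-)\big]d\sigma\ge p_+\rho_++p_-\rho_-=p_+\rho_++p_-\bar\rho=2N^2.$$

Hence $\mathcal C\ge N$.

Finally, $Q(x,y)\ge\frac14(\Delta-s)(x+y)^2$, while (A1) gives $E_T\le\Delta\cosh(\rho_++\rho_-)$. Together with $\mathcal C\ge N$, these imply (13).

## C. The Upper Bounds

By left invariance, we may use paths from $k^{-1}$ to $a(\rho_+,\rho_-)k'$. Take them of the form $a(x(\sigma),y(\sigma))\,r(\sigma)$ with $r\in\mathcal K$. Suppressing the free $SO(2)$ factor, (4) becomes

$$\mathcal F^2=\tfrac\Delta2(\dot x^2+\dot y^2)-\dot x\dot y\,Z(r)+V(r^{-1}\dot r),\qquad Z(r)=(r\Sigma r^T)_{12}.\tag{C1}$$

Choose $r_+$ with $Z(r_+)=s$ and let $r_-=e^{\pi M_{23}}r_+$, so that $Z(r_-)=-s$. Set $\dot x=\rho_+$. Set $\dot y=\bar\rho$ before the time $\sigma_0=\frac12(1+\rho_-/\bar\rho)$ and $\dot y=-\bar\rho$ afterwards, with $\sigma_0=1$ if $\bar\rho=0$. This path ends at $(x,y)=(\rho_+,\rho_-)$. Whenever $r=r_+$ on the first leg or $r=r_-$ on the second, we have $\mathcal F=N$.

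It remains to perform the three rotations $k^{-1}\to r_+\to r_-\to k'$. Each costs at most $\Lambda/3$. Pausing the boost during each of them gives $\mathcal C\le N+\Lambda$.

We can instead rotate while boosting, in three windows of duration $t/3$ with $0<t\le1$. The first and last windows sit at the ends of $[0,1]$. The middle one lies between them and contains $\sigma_0$, or adjoins the last window if $\sigma_0$ lies there. The integral of $V$ is at most $\Lambda^2/t$. Inside the windows, the remaining terms of (C1) exceed $N^2$ by at most $2s\rho_+^2$. Therefore

$$\mathcal C^2\le\int\mathcal F^2d\sigma\le N^2+2s\rho_+^2t+\Lambda^2/t.$$

For $\Lambda>0$, the choice $t=\Lambda/(\Lambda+\sqrt{2s}\rho_+)$ gives $\mathcal C^2\le N^2+\Lambda^2+2\Lambda\sqrt{2s}\rho_+$. This completes the proof of (8).

The stated bound on $\Lambda$ holds because every rotation is a product of $\lfloor d/2\rfloor$ planar rotations through angles at most $\pi$. The generator of each has spectrum in $[-\ell,\ell]$.

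To prove (10), we may assume $\rho_-<\epsilon\rho_+$, since otherwise the straight circuit has length $N$. The endpoints of $r$ are now free, so only the reversal is needed. A highest weight state has spin $\ell$ and maximal projection under the $\mathfrak{so}(3)$ acting on directions $1,2,3$. The variance of $iL_{23}$ is therefore $\ell/2$. One window of duration $t\le1$ containing $\sigma_0$ then gives

$$\mathcal C_*^2-N^2\le2\ell\epsilon\rho_+^2t+\frac{\pi^2\ell}{2t}.$$

If $\sqrt\epsilon\rho_+\ge\pi/2$, the choice $t=\pi/(2\sqrt\epsilon\rho_+)$ yields $\mathcal C_*^2-N^2\le2\pi\ell\sqrt\epsilon\rho_+$. Otherwise the straight circuit gives the same bound, because $Q-N^2\le\frac12\ell\epsilon\rho_+^2$. Dividing by $\mathcal C_*+N\ge2N$ and using (7) gives (10).

## D. Optimality of the Straight Circuit

For $\rho_-\ge\epsilon\rho_+$, Eq. (9) follows from SM B. We now assume $\rho_-<\epsilon\rho_+$ and $\rho_+\le(1-\epsilon)/\sqrt\epsilon$, and show that a shortest circuit never turns the spin.

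For antisymmetric matrices, write $(Y,Y')=\frac12Y_{\mu\nu}Y'_{\mu\nu}$ and $|Y|^2=(Y,Y)$. Let $L(Y)=\frac12Y_{\mu\nu}L_{\mu\nu}$.

**The rotational cost.** Split $\omega=\omega_0+\omega_++\omega_-$ according to the sign of the eigenvalues of $i\,\mathrm{ad}_\Sigma$. On a highest weight state, $L(\omega_0)$ acts as a number and one of $L(\omega_\pm)$ gives zero. Since $\langle L(Y)\rangle=-i(\Sigma,Y)$,

$$V(\omega)=\big|(\Sigma,[\omega_+,\omega_-])\big|=\tfrac12(\omega,J),\qquad J\equiv|\mathrm{ad}_\Sigma|\,\omega.$$

Here $|\mathrm{ad}_\Sigma|=(-\mathrm{ad}_\Sigma^2)^{1/2}$. It follows that $W\equiv[\omega,\Sigma]$ satisfies $|W|=|J|$.

**The geodesic equations.** A constant speed circuit realizing $\mathcal C_*$ exists, because the targets with given $\rho_\pm$ form a compact set. By left invariance, it minimizes $\int\mathcal F^2d\sigma$ among all paths from $\mathcal K$ to $\mathcal Ka\mathcal K$. We lift it smoothly to $G$ with $\theta=0$.

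Define $A=\Delta+i\Sigma$. Let $\nabla=\partial_\sigma+\omega$ on vectors and $\nabla=\partial_\sigma+[\omega,\cdot\,]$ on matrices, so that $\nabla\Sigma=W$. A variation $g^{-1}\delta g=X(\gamma)+L(\lambda)$ produces

$$\delta\beta=\nabla\gamma-\lambda\beta,\qquad\delta\omega=\nabla\lambda+\mathrm{Re}(\beta\gamma^\dagger-\gamma\beta^\dagger).$$

Inserting these in $\delta\mathcal F^2=\mathrm{Re}(\beta^\dagger A\,\delta\beta)+(J,\delta\omega)$ gives

$$\nabla(A\beta)=-J\beta,\qquad(\nabla J,\lambda)=-\tfrac i2\beta^\dagger[\Sigma,\lambda]\beta=u\cdot[\Sigma,\lambda]v\quad\text{for all }\lambda.\tag{D1}$$

Since $\lambda$ is free at both ends, $J(0)=J(1)=0$.

The first equation is equivalent to $\nabla\beta=-A^{-1}(J+iW)\beta$. Differentiate the second with $\nabla\lambda=0$, and then evaluate at $\lambda=J$:

$$(\nabla^2J,J)=u\cdot[W,J]v+\mathrm{Re}\big(\beta^\dagger\,i[\Sigma,J]\,A^{-1}(J+iW)\beta\big).\tag{D2}$$

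**Estimating (D2).** For real antisymmetric $Y,Y'$, in any orthonormal basis,

$$[Y,Y']_{12}=\sum_{m\ge3}\big(Y_{1m}Y'_{m2}-Y'_{1m}Y_{m2}\big).$$

The Cauchy-Schwarz inequality then gives $\|[Y,Y']\|\le\min(|Y|,\sqrt2\|Y\|)\,|Y'|$. In particular, $\|[W,J]\|\le|J|^2$ and $\|[\Sigma,J]\|\le\sqrt2\,\ell|J|$.

The nonzero singular values of a complex antisymmetric matrix come in pairs, so $\|J+iW\|^2\le|J|^2+|W|^2=2|J|^2$. Also $\|A^{-1}\|=1/(\Delta-\ell)$. Altogether,

$$|(\nabla^2J,J)|\le w\,|J|^2,\qquad w=b_+b_-+\frac{2\epsilon}{1-\epsilon}(b_+^2+b_-^2).\tag{D3}$$

Let $B_\pm$ be the $L^2$ norms of $b_\pm$ on $[0,1]$. Our circuit is no longer than the straight one, so $\int\mathcal F^2d\sigma\le Q(\rho_+,\rho_-)\le\frac\Delta2\rho_+^2$. With (B1) and (B2), this implies

$$B_+^2+B_-^2-2\epsilon B_+B_-\le\rho_+^2\le B_+^2.$$

Hence $B_-\le2\epsilon B_+$ and $B_+^2+B_-^2\le\rho_+^2/(1-\epsilon)$. It follows that

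$$\int w\,d\sigma\le\frac{2\epsilon\rho_+^2}{1-\epsilon}+\frac{2\epsilon\rho_+^2}{(1-\epsilon)^2}<\frac{4\epsilon\rho_+^2}{(1-\epsilon)^2}\le4.\tag{D4}$$

**Conclusion.** We finish with the argument of Lyapunov's inequality. Since $J$ vanishes at both ends, $2\max|J|\le\int|\nabla J|\,d\sigma$. Integrating by parts and using (D3),

$$4\max|J|^2\le\int|\nabla J|^2d\sigma=-\int(\nabla^2J,J)\,d\sigma\le\max|J|^2\int w\,d\sigma.$$

By (D4), this forces $J\equiv0$. Then $W=0$ and $\nabla\beta=0$, so $g(\sigma)$ equals $e^{\sigma X(\beta(0))}$ times a rotation. Consequently $b_\pm=\rho_\pm$, and (B1) gives $\mathcal C_*^2\ge Q(\rho_+,\rho_-)$. The straight circuit attains this value, which proves (9).

## E. The Heavy Limit

Write $\rho^2=\rho_+^2+\rho_-^2$. Taking $(x,y)=\sigma(\rho_+,\rho_-)$ in (C1) gives $\mathcal C^2\le\frac\Delta2\rho^2+S$. For the opposite inequality, all constants below are independent of $\Delta$.

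Write a constant speed shortest path from $k^{-1}$ to $ak'$ in polar form, $e^{Y(\sigma)}r(\sigma)$. Here $r\in\mathcal K$, and $Y$ is a boost running from $0$ to $Y_1=\log a$. We normalize boosts by $|X(\beta)|=|\beta|$. We have

$$e^{-Y}\partial_\sigma e^Y=T(Y)\dot Y,\qquad T(Y)=\frac{1-e^{-\mathrm{ad}_Y}}{\mathrm{ad}_Y}.$$

The boost part of this expression is $(\sinh\mathrm{ad}_Y/\mathrm{ad}_Y)\dot Y$. Since $\mathrm{ad}_Y$ is symmetric, $|\beta|\ge|\dot Y|$. Therefore

$$\delta^2\equiv\int|\beta|^2d\sigma-\rho^2\ge\int|\dot Y-Y_1|^2d\sigma,\qquad\sup_\sigma|Y-\sigma Y_1|\le\delta.$$

Comparing $\mathcal F^2\ge\frac12(\Delta-s)|\beta|^2+V(\omega)$ with the upper bound shows that $\delta^2=O(1/\Delta)$ and $\int V(\omega)\,d\sigma=O(1)$.

The map $T$ is smooth and $T(\sigma Y_1)Y_1=Y_1$, so $T(Y)\dot Y-Y_1$ is $O(\delta)$ in $L^2$. Thus $\beta$ and $\omega$ differ by $O(\delta)$ in $L^2$ from their values on the path $e^{\sigma Y_1}r(\sigma)$. The integral of $V(\omega)-u\cdot\Sigma v$ is bounded and quadratic in these variables, with $\sqrt V$ a seminorm, so it also differs by $O(\delta)$. For some constant $c$,

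$$\mathcal C^2\ge\frac\Delta2(\rho^2+\delta^2)+S-c\,\delta\ge\frac\Delta2\rho^2+S-\frac{c^2}{2\Delta}.$$

This proves (11).

## F. The Second Variation

The straight circuit solves (D1) with $J=0$, because $[\Sigma,\lambda]_{12}=0$ for every $\lambda$. We deform it to

$$g=a(\sigma\rho_+,\sigma\rho_-)\,e^{\chi(\sigma)M_{0,3}}\,e^{-\phi(\sigma)M_{23}}.$$

Its velocity has $u=\rho_+e_1$ and

$$v=e^{\phi M_{23}}(\rho_-\cosh\chi\;e_2+\dot\chi\,e_3),\qquad\omega=(\rho_-\sinh\chi-\dot\phi)M_{23}.$$

Using $V(M_{23})=\ell/2$ from SM C, we find for every highest weight

$$\frac2\Delta\mathcal F^2=\rho_+^2+\rho_-^2\cosh^2\!\chi+\dot\chi^2-2\epsilon\rho_+\big(\rho_-\cosh\chi\cos\phi+\dot\chi\sin\phi\big)+\epsilon\big(\dot\phi-\rho_-\sinh\chi\big)^2.$$

Set $\phi=\dot\chi/(\epsilon\rho_+)$, with $\chi(0)=\chi(1)=0$. After one integration by parts, the quadratic part of $\frac2\Delta\int\mathcal F^2d\sigma$ is

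$$I=\frac1{\epsilon\rho_+^2}\int_0^1\Big[\ddot\chi^2-\kappa^2\dot\chi^2+\epsilon\rho_+\rho_-\big(\dot\chi^2-\kappa^2\chi^2\big)\Big]d\sigma.$$

For $\chi\propto1-\cos2\pi\sigma$, both endpoints of the circuit are fixed. In this case $\int\ddot\chi^2=4\pi^2\!\int\dot\chi^2$ and $\int\dot\chi^2=\frac43\pi^2\!\int\chi^2$, so $I<0$ when $\kappa^2>4\pi^2$. By the Morse index theorem [15], a geodesic with a negative second variation at fixed endpoints has a conjugate point in its interior.

For $\chi\propto\sin\pi\sigma$, the endpoints change only by rotations, which preserve $\rho_\pm$. Now $I<0$ when $\kappa^2>\pi^2$, and so $\mathcal C_*^2<Q$.

## G. General Costs

For a descendant of definite energy, the states $\beta\cdot P|\psi_R\rangle$, $\beta^*\cdot K|\psi_R\rangle$ and the rotations of $|\psi_R\rangle$ lie at three different levels. This gives the splitting stated in §5.

At level $n$ we have $\|\Sigma\|\le\ell+n<\Delta+n$. The commutator $[K_\mu,P_\nu]$ then gives $q(\beta)\ge\frac12\beta^\dagger(\Delta+n+i\Sigma)\beta>0$ for $\beta\neq0$. The argument of SM A, with $\Delta$ replaced by $\Delta+n$, shows that the target again determines $\rho_\pm$.

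For $d\ge3$, every $\beta$ lies in the $\mathcal K$ orbit of $b_+e_1+ib_-e_2$. Moreover, $\mathcal K$ realizes all signed permutations of $(x,y)$. Hence $N_q$ is a norm invariant under these permutations, and $\mathcal F\ge N_q(b_+,b_-)$.

The inequalities (B2) do not involve the cost. They say that $(\rho_+,\rho_-)$ lies in the octagon whose vertices are the signed permutations of $(\int b_+,\int b_-)$. By convexity,

$$N_q(\rho_+,\rho_-)\le N_q\Big(\int b_+\,d\sigma,\int b_-\,d\sigma\Big)\le\int\mathcal F\,d\sigma.$$

Conversely, a boundary point of the convex hull of a compact planar set is a convex combination of two points of that set. Applied to $\{\nu\le1\}$, this gives $(\rho_+,\rho_-)=z_1+z_2$ with $\nu(z_1)+\nu(z_2)=N_q(\rho_+,\rho_-)$.

We follow the two commuting boosts $a(z_1)$ and $a(z_2)$, each in the frame $r$ that minimizes $q$. Joining these frames to each other and to the endpoints takes three rotations, of total cost at most $\Lambda$. This proves (14).
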